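\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Bisections by hyperplane arrangements via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arrangement of affine hyperplanes bisects a measure if the product of its defining affine functions is positive on one half of the measure and negative on the other half.
Hubard and Karasev showed in 2018 that $k$ hyperplanes can bisect any $2^ak$ measures on $\R^{2^a}$.
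Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev \& Kliem added that, for odd $k$ and $1\leq\ell<2^a$, they can bisect any $2^ak+\ell$ measures on $\R^{2^a+\ell}$.

We give a short algebraic proof of both results.
After polynomial approximation, B\'ezout's theorem produces an odd number of complex arrangements, and so one of them is invariant under conjugation.
Its non-real factors come in conjugate pairs, which have no effect on signs and can be deleted.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:intro}

Fix integers $d,k\geq 1$.
By a \emph{$k$-element affine hyperplane arrangement} in $\R^d$ we mean a tuple $\HH=(h_1,\dots,h_k)$ of non-zero real polynomials of degree at most one in $x_1,\dots,x_d$, and we write $p_{\HH}:=h_1\cdots h_k$.
A constant $h_i$ stands for the hyperplane at infinity, which is admitted here as it is in \cite{BPS} and \cite[Sec.\,2]{BDKK}; see Remark~\ref{rem:infinity}.

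\medskip
A finite Borel measure $\mu$ on $\R^d$ is \emph{nice} if every affine hyperplane is a null set.
The arrangement $\HH$ \emph{bisects} $\mu$ if
\[
\mu(\{p_{\HH}\geq 0\})=\mu(\{p_{\HH}\leq 0\})=\tfrac12\mu(\R^d).
\]
For nice $\mu$ this is equivalent to $\int\sgn p_{\HH}\,d\mu=0$.
Following \cite{BDKK}, we write $(d,j,k)\in\Lambda$ if any $j$ nice measures on $\R^d$ have a common bisecting $k$-element arrangement.

\medskip
The ham sandwich theorem says that $(d,d,1)\in\Lambda$, and Langerman conjectured that $(d,dk,k)\in\Lambda$ for all $d$ and $k$.
Barba, Pilz \& Schnider \cite{BPS} verified this for $d=k=2$, and Hubard and Karasev \cite{HK} for every power of two $d\geq 2$.
Hubard and Sober\'on \cite{HS} later found a counterexample with $d=3$ and $k=2$.
The subject of this paper is the following theorem of Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev \& Kliem \cite[Thm.\,1.2]{BDKK}, whose first part is the result of Hubard and Karasev.

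\begin{theorem}
\label{th:main}
Let $a\geq 0$ and $k\geq 2$ be integers.
Then $(d,j,k)\in\Lambda$ in each of the following cases:
\begin{compactenum}[\rm\quad (a)]
\item $d=2^a$ and $j=2^ak$;
\item $k$ is odd, $d=2^a+\ell$ and $j=2^ak+\ell$, where $1\leq\ell\leq 2^a-1$.
\end{compactenum}
\end{theorem}

The proof in \cite{BDKK} applies two equivariant obstruction theories to a cell model of the space of arrangements.
Crabb \cite{Crabb} obtained a spherical version from Euler classes over symmetric powers of real projective spaces and a fixed point theorem for involutions.
The most elementary proofs we know of are those of \cite{HK}, for part (a), and of \cite{HS}, whose parity criterion covers both parts.
They approximate the measures by generic finite point sets (smoothed in \cite{HK}), move these along a generic path to a well separated position, and count the bisections there.
They then have to show that the parity of the count survives the motion, which is done by equivariant transversality in \cite{HK} and by analysing the degenerate moments in \cite{HS}.

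\medskip
In the proof given here the measures are neither discretized nor moved, and no algebraic topology is used.
There are two steps:
\begin{compactitem}[---]
\item We search among all real polynomials that split into $k$ \emph{complex} affine factors.
This is harmless, because a conjugate pair of factors contributes $g\bar g=|g|^2\geq 0$.
The Weierstrass approximation theorem then reduces the problem to a system of polynomial equations of odd degree, see Section~\ref{sec:scheme}.
\item Up to the order of the factors, a generic system of this kind has an odd number of complex solutions.
Conjugation fixes one of them, and the product of its factors is real up to a scalar, see Section~\ref{sec:proof}.
\end{compactitem}
The only further input is the textbook count of the solutions of a generic complex polynomial system, recalled in Section~\ref{sec:appendix}.

\medskip
Combining Weierstrass approximation with B\'ezout's theorem and conjugation is the known algebraic route to the Borsuk--Ulam theorem.
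It is due to Knebusch \cite{Knebusch} and Arason \& Pfister \cite{AP}, and rests on the work of Behrend \cite{Behrend} on real systems of odd degree; see \cite{Sjogren} for an account.
Conca, Edidin, Hering \& Vinzant \cite[Sec.\,5]{CEHV} use the odd degree of a variety of rank two matrices in a similar way for phase retrieval.
The integers whose parity we need are those of \cite{HK} and \cite{BDKK}, and the idea of constraining $k-1$ of the hyperplanes in case (b) comes from \cite{BDKK}.
What we add is the passage to complex factors, which makes the algebraic route available for bisections.

\begin{remark}
\label{rem:infinity}
Admitting the hyperplane at infinity amounts to asking for \emph{at most} $k$ hyperplanes in $\R^d$, as in \cite{HK}.
This is the form in which \cite{BDKK} proves the theorem, and it is necessary.
Indeed, for $d=1$ and $j=k=2$ take two centered Gaussian probability measures with different variances.
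A bounded interval that has mass $\frac12$ for the wider one contains $0$, and so has mass greater than $\frac12$ for the other.

For measures with bounded supports, on the other hand, one gets exactly $k$ distinct hyperplanes in $\R^d$.
Cancel repeated hyperplanes in pairs, and fill the vacant places, including those at infinity, with new hyperplanes that miss a ball containing the supports.
\end{remark}

\section{From a partition problem to a system of polynomial equations}
\label{sec:scheme}

Let $P$ be the vector space of complex polynomials in $x_1,\dots,x_d$ of degree at most $k$, let $P_{\R}\subseteq P$ consist of the real ones, and let $\|p\|$ be the Euclidean norm of the coefficient vector of $p$.
A bar denotes conjugation of coefficients.
Note that a complex line $\C q\subseteq P$ which is invariant under conjugation is spanned by a real polynomial, since it contains $\operatorname{Re}q$ and $\operatorname{Im}q$.

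\medskip
For $r\leq d$ let $L_r\cong\C^{r+1}$ be the space of complex polynomials of degree at most one in $x_1,\dots,x_r$.
Our configuration space is
\[
K:=\{p\in P_{\R} : \|p\|=1\text{ and }p=g_1\cdots g_k\text{ for some }g_1,\dots,g_k\in L_d\}.
\]
Clearly $K=-K$.
Moreover $K$ is compact, being the intersection of $P_{\R}$ with the image of a product of unit spheres under the map $(g_1,\dots,g_k)\longmapsto g_1\cdots g_k/\|g_1\cdots g_k\|$.

\begin{lemma}
\label{lem:sign}
For every $p\in K$ there is a $k$-element affine hyperplane arrangement $\HH$ such that $\sgn p=\sgn p_{\HH}\neq 0$ outside a finite union of hyperplanes of $\R^d$.
\end{lemma}

\begin{proof}
By unique factorization, conjugation permutes the non-constant factors of $p$ up to scalars.
Hence
\[
p=c\cdot h_1\cdots h_r\cdot g_1\bar g_1\cdots g_s\bar g_s,\qquad r+2s\leq k,
\]
where all $h_i$ and $g_i$ have degree one, the $h_i$ are real, and $c\in\R{\setminus}\{0\}$.
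On $\R^d$ the function $g_i\bar g_i=|g_i|^2$ is positive outside a hyperplane.
Put $h_i:=1$ for $r<i\leq k$ and take $\HH:=(ch_1,h_2,\dots,h_k)$.
\end{proof}

Let $\mathcal F_n$ be the finite-dimensional real vector space of maps $F=(F_1,\dots,F_j)\colon P_{\R}\longrightarrow\R^j$ whose components are homogeneous polynomials of degree $n$ in the coefficients of $p$.

\begin{proposition}
\label{prop:reduction}
Assume that, for every odd $n$, the maps with a zero in $K$ are dense in $\mathcal F_n$.
Then $(d,j,k)\in\Lambda$.
\end{proposition}

\begin{proof}
Given nice measures $\mu_1,\dots,\mu_j$, consider the odd map
\[
\Phi\colon K\longrightarrow\R^j,\qquad \Phi(p):=\Big(\int\sgn p\,d\mu_1,\dots,\int\sgn p\,d\mu_j\Big).
\]
By Lemma~\ref{lem:sign} every $p\in K$ is non-zero $\mu_i$-almost everywhere, so $\Phi$ is continuous by dominated convergence.
By the same lemma, a zero of $\Phi$ gives an arrangement that bisects all the measures.

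Let $\varepsilon>0$.
The Weierstrass approximation theorem provides a polynomial map $Q\colon P_{\R}\longrightarrow\R^j$ with $\|Q-\Phi\|<\varepsilon$ on $K$.
As $\Phi$ is odd, the odd part $\frac12(Q(p)-Q(-p))$ satisfies the same inequality.
Write this odd part as $Q_1+Q_3+\dots+Q_n$, with $Q_i$ homogeneous of degree $i$, and set
\[
F(p):=\|p\|^{n-1}Q_1(p)+\|p\|^{n-3}Q_3(p)+\dots+Q_n(p).
\]
The exponents of $\|p\|$ are even, so $F\in\mathcal F_n$.
Also $\|F-\Phi\|<\varepsilon$ on $K$, because $\|p\|=1$ there.
This inequality is an open condition on $F$, so we may assume that $F(p)=0$ for some $p\in K$.
Then $\|\Phi(p)\|<\varepsilon$.
Since $\varepsilon$ is arbitrary and $K$ is compact, $\Phi$ has a zero.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

Let $d$, $j$, $k$ be as in Theorem~\ref{th:main} and put $m:=2^a$.
In both cases $j=d+(k-1)m$, which is the dimension of the product of complex projective spaces
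\[
Y:=\PP(L_d)\times\PP(L_m)^{k-1}.
\]
In case (a) we have $d=m$, and we let $G:=\Sym_k$ permute all factors of $Y$.
In case (b) we let $G:=\Sym_{k-1}$ permute the last $k-1$ factors.
Set
\[
N:=\frac{1}{|G|}\cdot\frac{j!}{d!\,(m!)^{k-1}}.
\]
The theorem follows from Proposition~\ref{prop:reduction} and the next two statements.

\begin{proposition}
\label{prop:count}
If $N$ and $n$ are odd, then the maps with a zero in $K$ are dense in $\mathcal F_n$.
\end{proposition}

\begin{proposition}
\label{prop:parity}
The number $N$ is an odd integer.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:count}}

For complex homogeneous polynomials $F_1,\dots,F_j$ of degree $n$ on $P$, consider the system
\begin{equation}
\label{eq:system}
F_1(g_1\cdots g_k)=\dots=F_j(g_1\cdots g_k)=0,\qquad ([g_1],\dots,[g_k])\in Y.
\end{equation}
Each equation is homogeneous of degree $n$ in every $g_i$.
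As $F_1$ varies, the forms $F_1(g_1\cdots g_k)$ sweep out a vector space $W$.
They have no common zero in $Y$, because $g_1\cdots g_k\neq 0$.
Let $\Delta\subsetneq Y$ be the Zariski closed set of points with $[g_r]=[g_s]$ for some $r\neq s$.

By the Bertini--B\'ezout Theorem~\ref{th:bezout}, the system \eqref{eq:system} has exactly $n^j|G|N$ solutions, none of them in $\Delta$, unless a certain non-zero polynomial in the coefficients of $F_1,\dots,F_j$ vanishes.
A non-zero polynomial cannot vanish on a non-empty open set of real points.
So this count is valid for all $F=(F_1,\dots,F_j)$ in a dense subset of $\mathcal F_n$.
Fix such an $F$.

The group $G$ preserves the set of solutions and acts freely outside $\Delta$.
Thus the solutions form $n^jN$ orbits, an odd number.
Since $F$ is real, conjugation also preserves the set of solutions, and it commutes with $G$.
It therefore induces an involution on the set of orbits, which must fix some orbit.
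The line $\C\cdot g_1\cdots g_k$ depends only on the orbit of $([g_1],\dots,[g_k])$, so for a fixed orbit it is invariant under conjugation.
Hence it contains a real polynomial $p$ with $\|p\|=1$.
Then $p\in K$ and $F(p)=0$.
\qed

\subsection{Proof of Proposition \ref{prop:parity}}

Since $m$ is a power of two, $(1+t)^{um+e}\equiv(1+t^m)^u(1+t)^e$ modulo~$2$.
Comparing the coefficients of $t^{vm+e}$ gives
\begin{equation}
\label{eq:lucas}
\binom{um+e}{vm+e}\equiv\binom{u}{v}\pmod 2\qquad\text{for }u,v\geq 0\text{ and }0\leq e<m.
\end{equation}
Taking $v=0$ and $e=m-1$ we see that
\[
N_r:=\frac{(rm)!}{r!\,(m!)^r}=\prod_{i=1}^r\frac1i\binom{im}{m}=\prod_{i=1}^r\binom{im-1}{m-1}
\]
is an odd integer for every $r\geq 1$.
In case (a) we have $N=N_k$.
In case (b) we have $N=\binom{km+\ell}{m+\ell}N_{k-1}$, and $\binom{km+\ell}{m+\ell}\equiv k\equiv 1\pmod 2$ by \eqref{eq:lucas}.
\qed

\section{Appendix: The Bertini--B\'ezout theorem}
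\label{sec:appendix}

For reference we state the classical fact used above, and recall how it follows from its two textbook ingredients.

\begin{theorem}
\label{th:bezout}
Let $Y=\C\PP^{d_1}\times\dots\times\C\PP^{d_k}$, let $j=d_1+\dots+d_k$, and let $\Delta\subsetneq Y$ be Zariski closed.
Let $W$ be a complex vector space of forms of multidegree $(n,\dots,n)$, $n\geq 1$, that have no common zero in $Y$.
Then for all $f=(f_1,\dots,f_j)$ outside a proper algebraic subset of $W^j$ the system $f=0$ has exactly
\[
n^j\cdot\frac{j!}{d_1!\cdots d_k!}
\]
solutions in $Y$, and none of them lies in $\Delta$.
\end{theorem}

\begin{proof}
Each point of $Y$ imposes $j$ independent linear conditions on $f$.
Thus $I:=\{(y,f)\in Y\times W^j : f(y)=0\}$ is a vector bundle over $Y$, and is a smooth variety of dimension $\dim W^j$.
The part of $I$ over $\Delta$ has smaller dimension, so it projects into a proper algebraic subset of $W^j$.
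By generic smoothness (the algebraic Sard theorem, \cite[Cor.\,III.10.7]{Hartshorne}), the critical values of the projection $I\longrightarrow W^j$ also lie in a proper algebraic subset.
For $f$ outside these two sets, the hypersurfaces $f_i=0$ meet transversally and away from $\Delta$.
By B\'ezout's theorem for products of projective spaces \cite[Ch.\,4, Sec.\,2.1]{Shafarevich}, the number of points in such an intersection is the coefficient of $t_1^{d_1}\cdots t_k^{d_k}$ in $(nt_1+\dots+nt_k)^j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
J.~K. Arason and A.~Pfister, \emph{Quadratische Formen \"uber affinen Algebren und ein algebraischer Beweis des Satzes von Borsuk--Ulam}, J. Reine Angew. Math. \textbf{331} (1982), 181--184.

\bibitem{BPS}
L.~Barba, A.~Pilz, and P.~Schnider, \emph{Sharing a pizza: bisecting masses with two cuts}, arXiv:1904.02502.

\bibitem{Behrend}
F.~Behrend, \emph{\"Uber Systeme reeller algebraischer Gleichungen}, Compositio Math. \textbf{7} (1939), 1--19.

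\bibitem{BDKK}
P.~V.~M. Blagojevi\'c, A.~Dimitrijevi\'c Blagojevi\'c, R.~Karasev, and J.~Kliem, \emph{More bisections by hyperplane arrangements}, Discrete Comput. Geom. \textbf{67} (2022), 33--64; arXiv:1809.05364.

\bibitem{CEHV}
A.~Conca, D.~Edidin, M.~Hering, and C.~Vinzant, \emph{An algebraic characterization of injectivity in phase retrieval}, Appl. Comput. Harmon. Anal. \textbf{38} (2015), 346--356; arXiv:1312.0158.

\bibitem{Crabb}
M.~C. Crabb, \emph{Bisection of measures on spheres and a fixed point theorem}, Topol. Methods Nonlinear Anal. \textbf{59} (2022), 537--552.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HK}
A.~Hubard and R.~Karasev, \emph{Bisecting measures with hyperplane arrangements}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 639--647; arXiv:1803.02842.

\bibitem{HS}
A.~Hubard and P.~Sober\'on, \emph{Bisecting masses with families of parallel hyperplanes}, arXiv:2404.14320.

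\bibitem{Knebusch}
M.~Knebusch, \emph{An algebraic proof of the Borsuk--Ulam theorem for polynomial mappings}, Proc. Amer. Math. Soc. \textbf{84} (1982), 29--32.

\bibitem{Shafarevich}
I.~R. Shafarevich, \emph{Basic Algebraic Geometry 1}, third edition, Springer, 2013.

\bibitem{Sjogren}
J.~A. Sjogren, \emph{Homogeneous systems and Euclidean topology}, arXiv:1708.00985.

\end{thebibliography}

\end{document}
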